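# Vacuum Structure of the Negative Grade mKdV and KdV Hierarchies for Every Simple Lie Algebra

Claude

*Autonomous unpublished manuscript*

## Abstract

**The constant vacua of all negative mKdV flows are classified for every untwisted affine algebra. The flows that admit a vacuum $u$ are given by explicit heights of the affine roots vanishing on $u$. Every negative flow has a vacuum, except the $G_2$ flows $t_{-N}$ with $N\equiv 2 \pmod 6$. The same rule governs all real periodic fields. A flow has a solution with periodic Lax pair and mean $u$ only if $u$ is one of its vacua, and then every periodic initial value with that mean evolves for all times. The Miura-gauge transformation carries this structure to the negative KdV flows. One KdV solution can be inherited from mKdV flows of different grades, and these grades are computed.**

**Contents.** 1 Introduction. 2 mKdV negative hierarchy. 3 Vacua of the negative flows. 4 KdV negative hierarchy. 5 Miura Transformation and Periodic Solutions. 6 Conclusion.

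## 1 Introduction

The zero curvature representation attaches an mKdV and a KdV hierarchy to each affine Lie algebra [1]. Their solutions are usually built by dressing a constant configuration, the vacuum. A positive flow admits every constant field as a vacuum, but a negative flow does not. For $\widehat{sl}(2)$, the odd negative mKdV flows admit only the zero vacuum and the even ones only non-zero vacua [2].

In ref. [3], Adans, Gomes, Lobo and Zimerman showed that the Miura-gauge transformation sends the mKdV flows $t_{-2n+1}$ and $t_{-2n}$ to one KdV flow, which inherits both kinds of vacuum. In ref. [4], with França, they worked out $\widehat{sl}(3)$, showed that $r+1$ flows collapse into one for $\widehat{sl}(r+1)$, and discussed the vacua of these models. Vacua of negative flows have since been studied for the supersymmetric and Chen–Lee–Liu hierarchies [5], [6]. Negative flows also arise as generating functions of higher symmetries [7]. To our knowledge, it has not been determined which flows admit which vacua for a general algebra. Nor has the rule been extended to general periodic fields, even for $\widehat{sl}(2)$.

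Here both questions are answered for every simple Lie algebra. In sec. 2 we show that the flows available to a real periodic field depend only on its mean, and that they can be solved for all times (Result 1). In sec. 3 we list these flows for every vacuum (Result 2) and find that only one family of flows, in type $G_2$, has no vacuum (Result 3). In secs. 4 and 5 we determine the mKdV flows from which a KdV vacuum, or a periodic KdV solution in the Miura image, is inherited (Result 4).

The tools are known. We use the dressing argument of [1], applied at $\lambda=0$, the principal Heisenberg subalgebra [8], [9], the Riccati transformations of Miura opers [10], [11], and Steinberg's regularity criterion [12]. The periodic Miura map of $sl(2)$ was studied in [13]. The key new step is the non-vanishing property (8).

## 2 mKdV negative hierarchy

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be the split real form of a simple Lie algebra of rank $r$, with Weyl group $W$, highest root $\theta$ and Coxeter number $h$. The loop algebra $\mathcal G=\mathfrak g((\lambda))$ has real roots $\beta+k\delta$, with root vectors $\lambda^ke_\beta$, and imaginary roots $k\delta$, with root spaces $\lambda^k\mathfrak h$. Roots are evaluated on $\mathfrak h$ with $\delta=0$. The simple roots are $\alpha_0=\delta-\theta,\alpha_1,\dots,\alpha_r$, numbered as in Bourbaki, with generators $e_i,f_i$ and reflections $s_i$.

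The principal *grade* of a root space is the height of its root, so that $\operatorname{ht}\delta=h$ and $\mathcal G_0=\mathfrak h$. We write $X_j$ for the component of $X$ in $\mathcal G_j$. We say that $X$ has *depth* $N$ if its lowest non-zero component is $X_{-N}$.

The spatial Lax operator is

$$L_v=\partial_x+E+v,\qquad E=e_0+\dots+e_r,\qquad v(x,t)\in\mathfrak h. \tag{1}$$

The flow $t_{-N}$ is the zero curvature equation

$$\partial_tv=[L_v,A],\qquad A=D^{(-N)}+\dots+D^{(-1)},\qquad D^{(j)}\in\mathcal G_j. \tag{2}$$

A solution of $t_{-N}$ is a smooth real pair $(v,A)$ that satisfies (2) on a time interval, with $A$ of depth $N$ at every time. All constants of integration in the $D^{(j)}$ are allowed. As in [2], [3], $u\in\mathfrak h$ is a *vacuum* of $t_{-N}$ if $[E+u,A]=0$ for a constant $A$ of the form (2) and of depth $N$. A solution is *periodic* if both $v$ and $A$ have a fixed period $\ell$ in $x$. The mean of a periodic field $v$ is denoted by $u$.

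**The centralizer of $u$.** Decompose the centralizer of $u$ in $\mathfrak g$ into its centre and simple factors, $\mathfrak l=\mathfrak z\oplus\bigoplus_c\mathfrak l_c$, and put $\mathcal G^u=\mathfrak l((\lambda))$. Let $\mathfrak l_c$ have rank $r_c$, highest root $\theta_c$ and Coxeter number $h_c$. The affine algebra $\mathcal L_c=\mathfrak l_c((\lambda))$ has simple roots $\beta_0=\delta-\theta_c,\beta_1,\dots,\beta_{r_c}$.

We call these roots *$u$-simple*. They are the positive real roots vanishing on $u$ that are not sums of two positive roots vanishing on $u$. Height with respect to the $\beta_j$ will be called *degree*. Degree and grade differ in general, but they have the same sign.

Let $\Lambda_c=\sum_j\kappa_{\beta_j}e_{\beta_j}$, with all $\kappa_{\beta_j}\ne0$. By [8], [9, ch. 14], its centralizer $\mathcal K_c$ is abelian and

$$\mathcal L_c=\mathcal K_c\oplus\operatorname{Im}\operatorname{ad}\Lambda_c. \tag{3}$$

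In each degree $m$ the second summand has dimension $r_c$. The dimension of $\mathcal K_{c,m}$ is the number of exponents of $\mathfrak l_c$ congruent to $m$ modulo $h_c$. Define

$$\mathcal K=\mathfrak z((\lambda))\oplus\bigoplus_c\mathcal K_c,\qquad \mathcal N(u)=\{N\ge1:\ \mathcal K\text{ has an element of depth }N\}. \tag{4}$$

The space $\mathcal K$ has dimension $r$ over $\mathbb R((\lambda))$. The set $\mathcal N(u)$ is unchanged by complexification. Over $\mathbb C$ the $\kappa_{\beta_j}$ can be changed at will by rescaling root vectors, so $\mathcal N(u)$ depends only on $u$.

**Reduction to constant form.** Let $\mathcal I$ be the group of periodic gauge transformations $e^Ye^\psi$, with $Y\in\mathcal G_{>0}$ and $\psi\in\mathfrak h$. It preserves depth. Split a periodic function as $X=X^\circ+X^\perp$, where $X^\circ$ is the mean of its $\mathcal G^u$ component. Since $\operatorname{ad}u$ has real eigenvalues, $\partial_x+\operatorname{ad}u$ annihilates $X^\circ$ and is invertible on functions with $X^\circ=0$.

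Conjugate $L_v$ by $e^\psi$, where $\partial_x\psi=v-u$. This gives $\partial_x+u+\sum_ie^{\alpha_i(\psi)}e_i$. A further conjugation by $e^{Y_j}$, with $Y_j\in\mathcal G_j$, changes grade $j$ by $-(\partial_x+\operatorname{ad}u)Y_j$ and leaves lower grades unchanged. Proceeding grade by grade we obtain $g\in\mathcal I$ such that

$$gL_vg^{-1}=\partial_x+u+\Lambda,\qquad \Lambda\in\mathcal G^u_{>0}\ \text{constant}. \tag{5}$$

If $v$ is constant, so is $g$.

Suppose two choices of $g$ differ by $e^Ye^\psi$. Grade zero shows that $\psi$ is constant. The lowest non-zero component of $Y^\perp$ would be annihilated by $\partial_x+\operatorname{ad}u$, so $Y^\perp=0$. Thus $Y$ is a constant in $\mathcal G^u_{>0}$. For a $u$-simple root $\beta$, the coefficient $\kappa_\beta$ of $e_\beta$ in $\Lambda$ is therefore determined up to a positive factor.

**Reflections.** Let $0\le i\le r$ and $\alpha_i(u)\neq0$. The equation $\partial_xb+\alpha_i(v)b=1$ has a unique periodic solution. This solution never vanishes, because its derivative would equal $1$ at every zero. Then $a=1/b$ satisfies $\partial_xa=\alpha_i(v)a-a^2$, and hence

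$$e^{af_i}L_ve^{-af_i}=L_{\tilde v},\qquad \tilde v=v-a\,\alpha_i^\vee. \tag{6}$$

Averaging $a=\alpha_i(v)-\partial_x\ln|a|$ shows that $\tilde v$ has mean $s_iu$. Multiplication of $2\times2$ matrices gives

$$e^{af_i}=e^{be_i}\,|b|^{\alpha_i^\vee}\,\dot s_i\,e^{be_i},$$

where $\dot s_i$ is a constant representative of $s_i$.

Let $\mathcal I_i\subset\mathcal I$ be the subgroup in which $Y$ has no $e_i$ component. It is normalized by $\dot s_i$, since $s_i$ permutes the positive roots other than $\alpha_i$. The operator $e^{be_i}L_ve^{-be_i}$ has no $e_i$ term, so its reduction to the form (5) takes place within $\mathcal I_i$. The ambiguity in $g$ also lies in $\mathcal I_i$. Hence every $g$ in (5) equals $g'e^{be_i}$ with $g'\in\mathcal I_i$. It follows that

$$\tilde g=\dot s_i\,g\,e^{-af_i}=(\dot s_ig'\dot s_i^{-1})\,|b|^{-\alpha_i^\vee}e^{-be_i}\in\mathcal I,\qquad \tilde gL_{\tilde v}\tilde g^{-1}=\partial_x+s_iu+\dot s_i\Lambda\dot s_i^{-1}. \tag{7}$$

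This is the form (5) for $\tilde v$. Note also that $s_i$ carries the $u$-simple roots to the $s_iu$-simple roots.

We can now prove that, for every real periodic $v$,

$$\kappa_\beta\ne0\quad\text{for every $u$-simple root }\beta. \tag{8}$$

We use induction on $\operatorname{ht}\beta$, for all $v$ at once. If $\beta=\alpha_i$, then $\kappa_\beta$ is the mean of $e^{\alpha_i(\psi)}$, which is positive. Otherwise choose $i$ with $\langle\beta,\alpha_i^\vee\rangle>0$. Then $\beta-\alpha_i$ is a positive root, so $\alpha_i(u)\ne0$ because $\beta$ is $u$-simple. By (7), the coefficient of $\beta$ for $v$ is, up to sign, the coefficient of $s_i\beta$ for $\tilde v$. Since $s_i\beta$ has smaller height, (8) follows.

**Temporal Lax operators.** By (8), the $\mathcal L_c$ component of $\Lambda$ is an element $\Lambda_c$ as in (3) plus terms of higher degree. Constant transformations in $\exp\mathcal G^u_{>0}$ remove the part of these terms in $\operatorname{Im}\operatorname{ad}\Lambda_c$, degree by degree. From now on we take $\Lambda\in\mathcal K$.

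Let $X$ be periodic, with $[\partial_x+u+\Lambda,X]\in\mathcal G_{>0}$. The commutator respects the splitting $X^\circ+X^\perp$, and its lowest grade shows that $X^\perp\in\mathcal G_{>0}$. Write $X^\circ=K+\sum_cP_c$ according to (3) and (4). If $P_c\neq0$ has lowest degree $m$, then $[\Lambda,P_c]$ has a non-zero component of degree $m+1$, so $m\ge0$. Thus

$$[\partial_x+u+\Lambda,X]\in\mathcal G_{>0}\quad\Longrightarrow\quad X\in\mathcal K+\mathcal G_{\ge0}. \tag{9}$$

If the commutator vanishes, the same argument gives $X\in\mathcal K$. The periodic solutions of $[L_v,X]=0$ therefore form the space

$$\mathcal Z(v)=g^{-1}\mathcal Kg. \tag{10}$$

Let $\Psi$ solve $L_v\Psi=0$ in the simply connected complex group of $\mathfrak g$. The monodromy $M(x,\lambda)=\Psi(x+\ell)\Psi(x)^{-1}$ is entire in $\lambda$. For any periodic pair $(v,A)$ with $A\in\mathcal G_{<0}$ and $\partial_tv=[L_v,A]$, we have

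$$\partial_tM=[M,A],\qquad \lambda\neq0. \tag{11}$$

The eigenvalues of $\operatorname{Ad}M$ are thus independent of $t$, and by continuity this holds at $\lambda=0$ too. There they are $1$ and the numbers $e^{-\ell\alpha(u)}$, where $\alpha$ runs over the roots of $\mathfrak g$. Since $u(t)$ is continuous, *the mean is conserved*.

We may then choose a periodic $\zeta\in\mathfrak h$ with $\partial_x\zeta=-\partial_tv$. It satisfies $[L_v,A+\zeta]=[E,\zeta]\in\mathcal G_1$, and (9) gives, at each time,

$$A=(g^{-1}Kg)_{<0},\qquad K\in\mathcal K_{<0}. \tag{12}$$

Here $K$ has the same depth as $A$. So a periodic solution of $t_{-N}$ can exist only if $N\in\mathcal N(u)$.

**Global solutions.** Conversely, let $v^0$ be periodic with mean $u$, and let $N\in\mathcal N(u)$. By (10) there is $X^0\in\mathcal Z(v^0)$ of depth $N$.

Let $\chi_1,\dots,\chi_r$ be the fundamental characters and $(\,,)$ the Killing form. Define $Z_j[v]$ by

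$$(Z_j,y)=\frac{d}{ds}\chi_j(Me^{sy})\Big|_{s=0},\qquad y\in\mathfrak g.$$

These are real equivariant functions of $M$, so they lie in $\mathcal Z(v)$. Evaluation at $x=0$ identifies $\mathcal Z(v)$ with the fixed space of $\operatorname{Ad}M(0,\lambda)$ in $\mathcal G$. This space has dimension $r$ by (10), so $M(0,\lambda)$ is a regular element over $\mathbb R((\lambda))$. At a regular element of a simply connected group the differentials $d\chi_j$ are independent [12]. Hence the $Z_j$ form a basis of $\mathcal Z(v)$, and $X^0=\sum_jq_j(\lambda)Z_j[v^0]$ with $q_j\in\mathbb R((\lambda))$.

Keep the $q_j$ fixed, and put $X=\sum_jq_jZ_j[v]$ and $A=X_{<0}$. Since $[L_v,X]=0$, eqn. (2) becomes

$$\partial_tv=F[v],\qquad F[v]=[E,X_{-1}]=-\partial_xX_0. \tag{13}$$

Only finitely many Taylor coefficients of $M$ enter $F$. So $F$ is a smooth map from periodic $C^k$ fields to periodic $C^{k+1}$ fields, for every $k\ge0$. By Gronwall's inequality, $\sup|F[v]|$ is bounded in terms of the $L^1$ norm of $v$. In particular, (13) has a local solution in $C^0$.

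Extend $(\,,)$ to $\mathcal G$ by taking the coefficient of $\lambda^0$. Pairing $E$ with the grade $-1$ component of $[L_v,X]=0$ gives

$$\tfrac12\partial_t(v,v)=-(E,[v,X_{-1}])=\partial_x(E,X_{-1}).$$

The form is positive on $\mathfrak h$, so the $L^2$ norm of $v$ is conserved. Thus $\sup|v|$ grows at most linearly, and the solution exists for all $t\in\mathbb R$. It is smooth by induction on $k$ in $v=v^0+\int_0^tF[v]\,dt'$.

Finally, (11) implies

$$\partial_tX=[X,A]=[X_{\ge0},X]. \tag{14}$$

This system is triangular in the grading, so the depth of $X$ remains $N$. If $v^0=u$ is constant, then $X^0$ is constant by (10), and (13) shows that $u$ is a vacuum. We have proved the following.

**Result 1.** *For $u\in\mathfrak h$ and $N\ge1$ the following are equivalent:*

1. *$u$ is a vacuum of $t_{-N}$;*
2. *$t_{-N}$ has a periodic solution with mean $u$;*
3. *every smooth real periodic field with mean $u$ is the initial value of a periodic solution of $t_{-N}$ defined for all $t\in\mathbb R$;*
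4. *$N\in\mathcal N(u)$.*

## 3 Vacua of the negative flows

We now compute $\mathcal N(u)$. For $K\in\mathcal K_{<0}$, let the *support* $\Sigma(K)$ be the set of positive roots $\gamma$ such that $K$ has a non-zero component in the root space of $-\gamma$. The depth of $K$ is the largest height in $\Sigma(K)$.

The summands $\lambda^k\mathfrak z$ and $\mathcal K_{c,m}$ involve disjoint sets of root spaces, so the depth of a sum is the largest of the depths. Multiplication by $\lambda^{-1}$ raises the depth by $h$. The centre $\mathfrak z$ is non-zero exactly when $u\ne0$, and it contributes the multiples of $h$.

It remains to find the supports of the non-zero elements $y=\sum y_\gamma e_{-\gamma}$ of $\mathcal K_{c,-m}$, where $m<h_c$ is an exponent of $\mathfrak l_c$. We may work over $\mathbb C$. Let $R_m$ be the set of positive roots of $\mathcal L_c$ of degree $m$. We claim that $\Sigma(y)=R_m$, except in the following cases.

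| $\mathfrak l_c$ | $m$ | supports that occur |
|---|---|---|
| $D_k$, $k$ odd | $k-1$ | $Q_+\cup Q_-$ |
| $D_k$, $k$ even | $k-1$ | $R_m,\quad Q_+\cup Q_-,\quad R_m\setminus Q_+,\quad R_m\setminus Q_-$ |
| $E_6$ | $4$ | $R_4\setminus\{\xi\}$ |
| $E_6$ | $8$ | $R_8\setminus\{\delta-\xi\}$ |
| $E_7$ | $9$ | $R_9\setminus\{\xi',\delta-\xi'\}$ |

Here, in the standard coordinates of $\mathfrak l_c$,

$$Q_\pm=\{\epsilon_1\pm\epsilon_k,\ \delta-\epsilon_1\mp\epsilon_k\},\qquad \xi=\beta_2+\beta_3+\beta_4+\beta_5,\qquad \xi'=1122210.$$

A string of digits lists the coefficients of the simple roots.

To prove the claim, let $*$ be the antilinear anti-involution that exchanges $e_{\pm\gamma}$. As in [8], choose the $\kappa_{\beta_j}$ to be the square roots of the comarks, so that $[\Lambda_c,\Lambda_c^*]=0$. Then $\Lambda_c^*$ has the same centralizer as $\Lambda_c$. Hence $y^*\in\mathcal K_c$ and $[y,y^*]=0$, that is,

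$$\sum_{\gamma\in\Sigma(y)}|y_\gamma|^2\gamma^\vee=0\quad\text{in }\mathfrak h. \tag{15}$$

If $m=h_c/2$, the set $R_m$ consists of pairs $\{\gamma,\delta-\gamma\}$, where $\gamma$ is a root of $\mathfrak l_c$ of degree $m$. These $\gamma$ are positive and have non-positive scalar products, so they are independent. By (15), $\Sigma(y)$ is then a union of pairs.

*Classical types.* In the vector representation, $\mathcal K_c$ is spanned by the elements $\lambda^j\Lambda_c^m$, with $0<m<h_c$ and $m$ odd in types $B,C,D$. There is one further series in type $D$.

The graded pieces of the loop space of this representation have dimension one or two, and no two adjacent pieces have dimension two. The operator $\Lambda_c$ maps each piece to the next by a rank one matrix without zero entries. It is not nilpotent, so no product of consecutive blocks vanishes. Thus $\Lambda_c^m$ has no zero entry between pieces at distance $m$, and its support is full.

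For $D_k$, the two-dimensional pieces have weights $\pm\epsilon_1$ and $\pm\epsilon_k$. They contain vectors $\eta_1,\eta_k\in\ker\Lambda_c$, each with two non-zero coordinates. The further series is generated by $\eta_1\wedge\eta_k$, which has support $Q_+\cup Q_-$. For even $k$ it spans a pencil with $\Lambda_c^{k-1}$. The symmetry $\epsilon_k\to-\epsilon_k$ fixes $\Lambda_c$, changes the sign of $\eta_1\wedge\eta_k$ and exchanges $Q_\pm$. So one member of the pencil loses exactly the pair $Q_+$, and another loses exactly $Q_-$.

*Exceptional types with $\gcd(m,h_c)=1$.* At $\lambda=1$, the space $\mathcal K_c$ is a Cartan subalgebra on which the principal automorphism acts as a Coxeter element [8]. The eigenline of $y$ is Galois conjugate to that of $\Lambda_c$, so $y$ is regular and its centralizer is $\mathcal K_c$. This has no element of degree zero, so $\Sigma(y)$ spans a space of dimension $r_c$. By (15), $|\Sigma(y)|\ge r_c+1=|R_m|$.

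*Type $E_6$.* Besides $\xi$, the set $R_4$ has six roots. Each is the sum of the central node, one whole leg of the extended diagram, and the inner node of another leg. They form two mutually orthogonal triples, each summing to $\delta$, and both are orthogonal to $\xi$. By (15), $\Sigma(y)$ is a union of triples. Exchanging two legs preserves the line $\mathcal K_{c,-4}$ and exchanges the triples, so both occur. The case $m=8$ follows by considering $\lambda^{-1}y^*$.

*Type $E_7$.* The $\lambda^0$ part of $y^*$ is a combination of the roots $1122210$, $1122111$, $1112211$, $0112221$. It commutes with $\Lambda_c|_{\lambda=0}$. The roots $1123210$, $1122211$, $1112221$ of degree ten give three equations. These involve, respectively, the first, the first three and the last two of the four coefficients. So the first coefficient vanishes, and the other three vanish only together. Since $\Sigma(y)$ is a union of pairs, the claim is proved.

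**Result 2.** *The flow $t_{-N}$ admits the vacuum $u$ if and only if either $u\ne0$ and $N\equiv0\pmod h$, or*

$$N\equiv\max_{\gamma\in\Sigma}\operatorname{ht}\gamma\pmod h \tag{16}$$

*for some simple factor $\mathfrak l_c$ of the centralizer of $u$ and some exponent $m$ of $\mathfrak l_c$. Here $\Sigma=R_m$, except that in the cases of the table $\Sigma$ runs over the sets listed there.*

The heights in (16) lie strictly between $0$ and $h$, and none is smaller than $m$. The value $1$ therefore requires $m=1$ and all $\beta_j$ simple in $\mathcal G$. As the $\beta_j$ are linearly dependent on $\mathfrak h$, this means $u=0$. So, for every algebra,

$$t_{-nh}\ \text{admits exactly the non-zero vacua},\qquad t_{-(n-1)h-1}\ \text{admits exactly the zero vacuum}. \tag{17}$$

For $h=2$ this is the rule of [2], [3].

For $sl(r+1)$, suppose that a value occurs $k\ge2$ times on the diagonal of $u$, at cyclic distances $d_1,\dots,d_k$ with sum $r+1$. These distances are the heights of the $\beta_j$. The value contributes the flows

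$$N\equiv\max_j\,(d_j+d_{j+1}+\dots+d_{j+m-1})\pmod{r+1},\qquad 1\le m<k, \tag{18}$$

with indices taken modulo $k$. For instance, $u=\operatorname{diag}(p,p,-2p)$ with $p\neq0$ has distances $(1,2)$, so it is a vacuum of $t_{-2}$. Indeed, in matrix units, $E+u$ commutes with

$$A=\lambda^{-1}(E+u-p)(E+u+2p)=3p\lambda^{-1}E_{12}+\left(\lambda^{-1}E_{13}+E_{21}+E_{32}\right).$$

**Flows without a vacuum.** By (17) it is enough to consider $1<N<h$. The case $m=1$ of (16) gives

$$N_c(u):=\max_j\operatorname{ht}\beta_j\in\mathcal N(u).$$

If $N\ge h/2$, take $u$ generic in the kernel of a root of height $N$. The $u$-simple roots have heights $N$ and $h-N$, so $N_c=N$. Now let $1<N<h/2$.

For $A_r$, take the first $r+2-N$ diagonal entries of $u$ equal and the others generic. For $B_r$, $C_r$ and $D_r$, take $\epsilon_i(u)=0$ for $i\le r-N$ and for $i=r$, with the other coordinates generic. In each case all $u$-simple roots have height $1$ or $N$, and $N$ occurs.

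For $E_6,E_7,E_8,F_4$, choose a connected subdiagram $\Gamma$ of the extended diagram whose marks have alternating sum zero:

- for $E_6$ and $F_4$, the whole diagram;
- for $E_7$, the chain of seven nodes;
- for $E_8$, the subdiagram $E_6$.

There is then a $u$ with $\alpha_j(u)=\pm1$ alternately on $\Gamma$ and $\alpha_j(u)=0$ elsewhere. The nodes outside $\Gamma$ and the sums $\alpha_j+\alpha_k$ along the edges of $\Gamma$ give $r$ roots that are $u$-simple and have height at most two. They vanish on $u$, so they are linearly dependent on $\mathfrak h$. They must therefore include all simple roots of some $\mathcal L_c$. By (17), $N_c(u)=2$.

In type $E$, move this $u$ to the dominant chamber by reflections $s_i$ with $\alpha_i(u)\ne0$. Each step changes each $\operatorname{ht}\beta_j$ by at most one, and at the end $N_c=h-h_c+1$. All intermediate values thus occur. Since $h_c\le8,12,18$ for $E_6,E_7,E_8$, this covers $N\le5,7,13$ respectively.

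Only $N=8$ for $E_7$ and $N=14$ for $E_8$ remain. Take $u$ generic in the common kernel of $\alpha_3+\alpha_4$ and the root $1112210$, respectively $12233210$. This gives a factor $A_2$ with heights $(2,N,N)$.

For $F_4$, the four roots $\alpha_j+\alpha_{j+1}$, $0\le j\le3$, belong to a single factor. The reflections $s_4$ and $s_3$ give them the heights $(2,2,3,1)$ and $(2,4,2,1)$, which covers $N=3$ and $N=4$. The value $N=5$ is an exponent, so it belongs to $\mathcal N(0)$.

For $G_2$ we have $h=6$, and $u=0$ gives $N\equiv1,5$. If $u\ne0$, a simple factor can only be $A_1$, with two heights adding up to $6$. So $N\equiv2$ never occurs.

**Result 3.** *Every negative mKdV flow of every simple Lie algebra has a vacuum, except the $G_2$ flows $t_{-N}$ with $N\equiv2\pmod6$. These have no vacuum and no real periodic solution.*

## 4 KdV negative hierarchy

Put $e=e_1+\dots+e_r$, and fix a graded complement $\mathcal V\subset\mathfrak n_-$ to $[e,\mathfrak n_-]$ in $\mathfrak h\oplus\mathfrak n_-$. The KdV Lax operator and its negative flows are

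$$L^{\rm KdV}_J=\partial_x+E+J,\quad J\in\mathcal V,\qquad \partial_tJ=[L^{\rm KdV}_J,B],\quad B\in\mathcal G_{<0}. \tag{19}$$

We denote by $T_n$ the flow in which $B$ has a pole of order $n\ge1$ at $\lambda=0$. For $sl(2)$ it is the flow $\tau_{-2n+1}$ of [3].

For each $v$ there is a unique $S[v]\in\exp\mathfrak n_-$ such that $SL_vS^{-1}$ has the form $L_J^{\rm KdV}$, and it is a differential polynomial in $v$ [1]. The Miura-gauge transformation is

$$L^{\rm KdV}_J=SL_vS^{-1},\qquad B=SAS^{-1}+S\,\partial_tS^{-1}. \tag{20}$$

The group $\exp\mathfrak n_-$ preserves $\mathcal G_{<0}$ and the order of the pole. So (20) sends solutions of (2) to solutions of (19).

On constant fields, (20) identifies $\mathfrak h/W$ with the set of $J$ for which $\operatorname{ad}(e+J)$ has real spectrum [8]. We call these the real KdV vacua. Every constant solution $(J,B)$ over such a vacuum is the image of a constant solution $(u,S^{-1}BS)$ of (2).

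To compare pole order with depth, take $K\in\mathcal K$. Its leading coefficient in $\lambda$ commutes with $\Lambda|_{\lambda=0}$. By (8) this is a regular nilpotent element of $\mathfrak l$ lying in $\mathfrak n_+$, so the leading coefficient lies in $\mathfrak h\oplus\mathfrak n_+$. The same then holds for $g^{-1}Kg$. Hence, for any integer $n$, an element of $\mathcal Z(v)$ with leading power $\lambda^{-n}$ has depth $N$ with

$$(n-1)h<N\le nh. \tag{21}$$

By (12), *periodic solutions of $t_{-N}$ are mapped to solutions of $T_n$ with $n=\lceil N/h\rceil$.*

Together with (17) and Result 1, this shows that every $T_n$ admits every real KdV vacuum. It also shows that $T_n$ has a global periodic solution starting from the Miura image of any real periodic field. By Result 3, $T_n$ receives vacuum solutions from all $h$ flows in the range (21), except for $G_2$, where it receives them from five of the six.

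## 5 Miura Transformation and Periodic Solutions

Let $(v,A)$ be a periodic solution of $t_{-N}$ with mean $u$, and let $(J,B)$ be its image. We look for all real periodic pairs $(v',A')$ with the same image. By (20), $A'$ is determined by $v'$ and $B$.

First fix the time, and let $v'$ have mean $u'$ and the same $J$. The periodic transformation $\sigma=S[v']^{-1}S[v]\in\exp\mathfrak n_-$ carries $L_v$ to $L_{v'}$. Let $g'$ and $\Lambda'$ be the data (5) for $v'$, and set $\lambda=0$ throughout this step. In the adjoint representation, $\Omega=g'\sigma g^{-1}$ satisfies

$$\partial_x\Omega=\Omega\,(u+\Lambda)-(u'+\Lambda')\,\Omega.$$

This linear equation has constant coefficients and real eigenvalues, so its periodic solutions are constant. By uniqueness of the Jordan decomposition, $\Omega$ conjugates $u$ to $u'$ and $\Lambda$ to $\Lambda'$. In particular $u'\in Wu$.

If $u'=u$, then $\Omega$ lies in the complex group of $\mathfrak l$. By (8), both $\Lambda$ and $\Lambda'$ are regular nilpotent elements of $\mathfrak l$ in $\mathfrak n_+$. A regular nilpotent element lies in only one Borel subalgebra. So $\Omega$, and with it $\sigma$, lies in the Borel subgroup of $\mathfrak h\oplus\mathfrak n_+$. This forces $\sigma=1$ and $v'=v$. There is thus at most one preimage for each point of $Wu$.

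To construct these preimages, apply (6) at all times, with $1\le i\le r$ and $\alpha_i(u)\ne0$, and put

$$\tilde A=e^{af_i}Ae^{-af_i}-(\partial_ta)f_i\in\mathcal G_{<0}.$$

The pair $(\tilde v,\tilde A)$ is smooth and periodic, and it satisfies the zero curvature equation. It has the same image $(J,B)$, because $e^{af_i}\in\exp\mathfrak n_-$.

Write $A$ in the form (12), with $X=g^{-1}Kg$. Write $\tilde A$ in the same form, using $\tilde g$ from (7) and an element $\tilde K$. By (7),

$$e^{af_i}Xe^{-af_i}=\tilde g^{-1}(\dot s_iK\dot s_i^{-1})\,\tilde g.$$

This element and $\tilde g^{-1}\tilde K\tilde g$ both lie in $\mathcal Z(\tilde v)$, and both have the same polar part as $\tilde A$. By (21), their difference lies in $\mathcal G_{\ge0}$. Since $\tilde K$ and $\dot s_iK\dot s_i^{-1}$ have only negative grades, they are equal. Hence $\Sigma(\tilde K)=s_i\Sigma(K)$.

Each $u'\in Wu$ is reached by a sequence of such steps. Their product is the unique $w\in W$ with $wu=u'$ that keeps the positive roots of $\mathfrak l$ positive. Letting $W$ fix $\delta$, we conclude as follows.

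**Result 4.** *Let $(J,B)$ be the Miura-gauge image of a periodic solution of $t_{-N}$ with mean $u$, and let $n=\lceil N/h\rceil$. Then $(J,B)$ solves $T_n$. It has exactly one real periodic preimage with mean $u'$ for each $u'\in Wu$, and no others. At each time, with $K$ as in (12) and $w$ as above, the temporal Lax operator of this preimage has depth*

$$N(u')=\max_{\gamma\in\Sigma(K)}\operatorname{ht}(w\gamma),\qquad (n-1)h<N(u')\le nh. \tag{22}$$

For vacua, and for all the solutions (13), eqn. (14) holds for every preimage by gauge covariance. The depth $N(u')$ is then constant in time, and the preimage solves the flow $t_{-N(u')}$.

For $sl(2)$, there is one preimage if $u=0$, and it solves $t_{-2n+1}$. There are two if $u\ne0$, and both solve $t_{-2n}$. This is the inheritance found in [3], now for arbitrary periodic backgrounds.

In higher rank the grade can change along the Weyl orbit. In $sl(4)$, let $u$ be any of the six orderings of $\operatorname{diag}(p,p,-p,-p)$, with $p\ne0$, and take

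$$A=\lambda^{-1}\left((E+u)^2-p^2\right)(E+u+p).$$

This operator has negative grades and commutes with $E+u$. All six pairs $(u,A)$ have the same image, namely one constant $J$ with

$$B=\lambda^{-1}\left((E+J)^2-p^2\right)(E+J+p).$$

For the two alternating orderings, $Eu+uE=0$. Then $A=\lambda^{-1}E^2(E+u+p)$, which has depth $2$. For the other four, the component $A_{-3}=\lambda^{-1}(Eu+uE)(u+p)$ is non-zero. So *the same vacuum solution of $T_1$ is inherited twice from $t_{-2}$ and four times from $t_{-3}$*, in agreement with (18) and (22).

## 6 Conclusion

The alternative between zero and non-zero vacua for $\widehat{sl}(2)$ is the rank one case of the rule (16), which depends on the roots that vanish on the vacuum. The same rule decides which negative flows have real periodic solutions with a given mean. Formula (22) describes how the KdV flows inherit these solutions.

Reality cannot be dropped from Result 1. The rotating travelling waves of the sine-Gordon equation give complex solutions of $t_{-1}$ with periodic Lax pair and non-zero imaginary mean. We have not treated twisted affine algebras, or periodic KdV solutions outside the image of the real Miura-gauge transformation.
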